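\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Finiteness of vanishing for critical $L$-values in Hida families}
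\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pollack and Serban showed that infinite vanishing among the critical values $L(f,\chi,j)$ of a rank one Hida family forces a toroidal factor in its two-variable $p$-adic $L$-function. We extend this to every rank, give a uniform form which constrains each individual zero, and restrict the factors that can occur. We then exclude these factors without computation in three settings. In a family with complex multiplication, only finitely many values vanish, over all weights, nebentypes and twists, except as forced by the sign of the functional equation. Without complex multiplication, we obtain finiteness in any bounded range of weights for a density one set of tame twists of any family, and finiteness in the weight of a given newform on almost all branches of the family through it when $p$ is large.
\end{abstract}

\maketitle

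\section{Introduction}

Let $f$ be a newform of weight $k\geq2$. According to Bloch and Kato, a critical value $L(f,\chi,j)$, $1\le j\le k-1$, vanishes exactly when an associated Selmer group is infinite, and this is expected to be rare. Let $f$ range over the classical members of a $p$-adic Hida family $\ff$, with arbitrary nebentype at $p$, and let $\chi$ range over the characters of $p$-power conductor. Call a zero \emph{forced} if $j=k/2$ and $f\otimes\chi$ has trivial nebentype and root number $-1$. Greenberg \cite{Gr94} raised the question of generic non-vanishing in such families, in the first place in weight two. In the broad form considered by Pollack and Serban \cite{PS}, the expectation is:
\begin{equation}\tag{G}\label{G}
\text{only finitely many of the values $L(f,\chi,j)$ are unforced zeros.}
\end{equation}

These values are interpolated by the $p-1$ branches $L_{p,i}$ of a two-variable $p$-adic $L$-function. In the weight variable $w$ and the cyclotomic variable $T$ they sit at the points
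\begin{equation}\label{eq:crit}
(1+w,\,1+T)=(\gamma^{k-2}\zeta,\ \gamma^{j-1}\zeta'),\qquad \zeta,\zeta'\in\mu_{p^\infty},
\end{equation}
where $\gamma$ is a topological generator of $1+p\Z_p$. The main theorem of \cite{PS} concerns branches lying in $\Z_p[[w,T]]$. It states that infinite vanishing forces $L_{p,i}$ to have a \emph{toroidal factor}, which up to a unit has the form $(1+w)^{-a}(1+T)^b-\xi\gamma^M$. Here $\xi\in\mu_{p^\infty}$, $M\in\Z_p$, and the pair $(a,b)\in\Z_p^2$ is \emph{primitive}, that is, non-zero modulo $p$. We call $a/b$ the \emph{slope}. By excluding such factors numerically, Pollack and Serban verify \eqref{G} for finitely many quadratic twists of three families.

Our aim is to exclude toroidal factors by theoretical arguments. We take $p\geq5$ (see Remark \ref{rmk:small}), and begin by sharpening the rigidity theorem. Let $\ff$ have coefficients in a domain of any finite rank over $\cO[[w]]$, where $\cO$ is a $p$-adic ring of integers with uniformizer $\varpi$ and ramification index $e$. Take the norm of $L_{p,i}$ to $\cO[[w,T]]$, divide it by the largest possible power of $\varpi$, and let $\nu$ be the order at the origin of its reduction modulo $\varpi$. In rank one, with $\mu$-invariant zero, $\nu$ is at most the $\lambda$-invariant.

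\begin{theorem}\label{thm:rigid}
Let $L_{p,i}$ be a branch attached to a Hida family of any rank.
\begin{enumerate}
\item There is a set of at most $\nu$ primitive pairs $(a,b)$ with the following property. For \emph{every} vanishing critical value on the branch, of any weight, one of the roots of unity $\zeta^{-a}\zeta'^{\,b}$ has order at most $e\nu p/(p-1)$.
\item All but finitely many of the vanishing values lie on at most $\nu$ irreducible components of the locus $L_{p,i}=0$, each lying over a toroidal factor with $b\neq0$.
\item If such a component has slope $1/2$, it contains a central point of every member of even weight. Otherwise its critical points are all central of a single weight $k_0$, and it contains a central point of every member of weight $k_0$.
\item If its slope is a rational number $a/b\neq1/2$, in lowest terms with $b>0$, then $\min(a,b-a)\le-k_0/2$. In particular, $1/2$ is the only possible slope in $\Q\cap[0,1]$.
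\end{enumerate}
\end{theorem}

Part (3) allows one member of the family to control all the nebentypes in its weight (Corollary \ref{cor:one}). This gives the next result, which needs no hypothesis on ranks, residual representations or Iwasawa invariants.

\begin{theorem}\label{thm:generic}
\begin{enumerate}
\item Let $f$ be a newform of even weight $k$ and let $\eps>0$. Let $p\ge5$ be a good ordinary prime for $f$, and consider the Hida family through $f$. On all but $O_{f,\eps}(p^{7/8+\eps})$ of the $p-1$ branches, only finitely many critical values of weight $k$ vanish, and all vanishing is confined to finitely many weights.
\item Let $\ff$ be a Hida family of tame level $N$ and let $k_1\geq2$. Let $\mathcal X$ be the set of primitive Dirichlet characters $\eta$ of conductor $m$ prime to $Np$ such that the prime-to-$p$ part of the order of $\eta$ is at least $m^{9/10}$. For all but finitely many $\eta\in\mathcal X$, only finitely many critical values of $\ff\otimes\eta$ of weight at most $k_1$ vanish, and all vanishing is confined to finitely many weights. Among the primitive characters of conductor prime to $Np$, ordered by conductor, $\mathcal X$ has density one.
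\end{enumerate}
\end{theorem}

Thus the weight two case of \eqref{G} holds for almost every twist of every Hida family. With complex multiplication we obtain the whole of \eqref{G}.

\begin{theorem}\label{thm:CM}
Statement \eqref{G} holds for every Hida family with complex multiplication. There is no condition on the imaginary quadratic field, the tame level or the tame nebentype.
\end{theorem}

We do not prove \eqref{G} for an arbitrary family without complex multiplication. Section \ref{sec:remains} records what is left.

Rigidity of $p$-adic power series at torsion points goes back to Monsky \cite{Mo} and Serban \cite{Se}. Proposition \ref{prop:rigid} below is the result of \cite{PS} with more general coefficients, and an extension to higher rank is anticipated in a remark there. Our analytic inputs, Propositions \ref{prop:chinta} and \ref{prop:line}, are fixed-weight statements proved by Rohrlich's method of Galois averages \cite{Ro84,Ro88}. They serve as tools, and we prove them in the generality that we need. The first follows Chinta's argument \cite{Ch} for prime moduli. For the second, the anticyclotomic direction has been studied in \cite{Gr83,Gr85,Ro84,Hi,Ji}. For CM elliptic curves over $\Q$, the boundedness of ranks in the other directions is recorded in \cite[\S1]{KL}. The point of Theorem \ref{thm:CM} is that the weight, the nebentype and the twist vary together. For recent conditional work on the self-dual line of a general family, see \cite{Vi}.

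\section{Background on $p$-adic $L$-functions}

Fix embeddings of $\overline\Q$ into $\mathbb C$ and $\overline\Q_p$. Let $\omega$ be the Teichm\"uller character. For $\zeta\in\mu_{p^\infty}$, let $\chi_\zeta$ be the character of $\Z_p^\times/\mu_{p-1}$ with $\chi_\zeta(\gamma)=\zeta$.

By a Hida family $\ff$ we mean a primitive ordinary cuspidal eigenform of tame level $N$ with coefficients in a domain $\I$ finite over $\Lambda=\cO[[w]]$. We take $\cO$ large enough that $\I$ remains a domain after every finite extension of $\cO$. A \emph{member} of weight $k\geq2$ is an $\cO$-algebra map $P:\I\to\overline\Q_p$ with $P(1+w)=\gamma^{k-2}\zeta$ for some $\zeta\in\mu_{p^\infty}$. Each weight has infinitely many members. The newform $f_P$ attached to $P$ has level $N$ times a power of $p$, and nebentype $\epsilon_N\omega^{r+2-k}\chi_\zeta$. Here $\epsilon_N$ and the class $r$ modulo $p-1$ depend only on $\ff$. All complex $L$-functions below are primitive.

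Let $\eta$ be a primitive character of conductor prime to $Np$, possibly trivial, and enlarge $\cO$ to contain its values. The construction of Mazur--Kitagawa \cite{Ki} and Greenberg--Stevens \cite[\S5]{GS} gives, for each $i$ modulo $p-1$, a branch $L_{p,i}\in\I[[T]]$ for $\ff\otimes\eta$. For a member $P$ of weight $k$ and $1\le j\le k-1$, we call $(P,\gamma^{j-1}\zeta'-1)$ a \emph{critical point}. It is \emph{central} if $j=k/2$. The only property of $L_{p,i}$ that we use is
\begin{equation}\label{eq:interp}
L(f_P,\eta\chi,j)=0\ \Longrightarrow\ L_{p,i}(P,\gamma^{j-1}\zeta'-1)=0,\qquad \chi=\chi_{\zeta'}^{-1}\omega^{j-1-i},
\end{equation}
together with the converse implication for $P$ outside a finite set $\cE$.

The set $\cE$ consists of the members at which a chosen pair of $\I$-adic modular symbols has a vanishing specialization, and the members of weight two which are Steinberg at $p$, where trivial zeros can occur. It is independent of $\eta$. By the control theorem of \cite[\S5]{GS}, the symbols can be chosen so that $\cE$ avoids any given member whose newform has level prime to $p$.

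We call a critical point \emph{vanishing} if the complex $L$-value in \eqref{eq:interp} is zero.

\section{Background on non-vanishing of $L$-values}

We use three standard facts about a newform $f$ of weight $k\geq2$.
\begin{enumerate}
\item[(N1)] A critical value $L(f,\chi,j)$ with $j\neq k/2$ is non-zero. This follows from the Euler product, \cite{JS} and the functional equation. In particular $L_{p,i}\neq0$.
\item[(N2)] If $k$ is even, then $L(f,\chi,k/2)=0$ for only finitely many $\chi$ of $p$-power conductor \cite{Ro88}.
\item[(N3)] If a critical value $L(f,\chi,j)$ vanishes, so does $L(f^\sigma,\chi^\sigma,j)$ for every $\sigma\in\mathrm{Aut}(\mathbb C)$ \cite{Sh}.
\end{enumerate}

Take $\eta=1$. At a central point of the $i$-th branch, $f_P\otimes\chi$ has nebentype
\begin{equation}\label{eq:neb}
\epsilon_N\,\omega^{r-2i}\chi_{\zeta/\zeta'^2}.
\end{equation}
So forced zeros occur only when $\epsilon_N=1$ and $2i\equiv r$, and they lie on the \emph{self-dual line} $1+w=(1+T)^2$ of that branch. On such a line, all but finitely many central points have the same root number (see \cite[\S4]{Ho} and \cite[\S3]{PS}).

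Let $g$ be a newform of even weight $k$, level $M$ and root number $W(g)$, with Fourier coefficients $\alpha(n)n^{(k-1)/2}$. Splitting its Mellin transform gives, whenever $4\pi^2XY=M$,
\begin{equation}\label{eq:afe}
L(g,k/2)=S_g(X)+W(g)\overline{S_g(Y)},\qquad S_g(X)=\sum_{n\geq1}\frac{\alpha(n)}{\sqrt n}V(n/X).
\end{equation}
Here $V(x)=\Gamma(k/2)^{-1}\int_x^\infty \exp(-y)y^{k/2-1}dy$. This function is decreasing, decays exponentially, and equals $1+O(x)$ near $0$.

Root numbers are products of local root numbers, which obey the following rules (\cite[\S\S3--5]{De}, in particular Lemma 4.16, and \cite[Proposition 3.8]{JL}). We write $a(\cdot)$ for a conductor exponent, and fix an additive character $\mathbf e_p$ of $\Q_p$ of conductor $\Z_p$.
\begin{enumerate}
\item[(W1)] Twisting a local representation $\pi$ of $\mathrm{GL}_d$ by an unramified character multiplies $W(\pi)$ by the value of that character at a uniformizer, raised to the power $a(\pi)+dc$. Here $c$ is the exponent of the different.
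\item[(W2)] Let $\theta$ be a ramified character of $\Q_p^\times$, and choose $y_\theta$ with $\theta(1+x)=\mathbf e_p(y_\theta x)$ for $\ord_p x\geq a(\theta)/2$. If $2a(\theta')\le a(\theta)$, then $W(\theta'\theta)=\theta'(y_\theta)^{-1}W(\theta)$. If $\pi$ is a generic representation of $\mathrm{GL}_2(\Q_p)$ with central character $\omega_\pi$, and $a(\theta)$ is large in terms of $\pi$, then $\pi\otimes\theta$ has trivial $L$-factor, conductor exponent $2a(\theta)$, and root number $\omega_\pi(y_\theta)^{-1}W(\theta)^2$.
\item[(W3)] $W(\theta)W(\theta^{-1})=\theta(-1)$.
\end{enumerate}
For $t$ prime to $p$ we may take $y_{\theta^t}=ty_\theta$.

\section{Rigidity results}

For a primitive pair $(a,b)$ put $u_{a,b}=(1+w)^{-a}(1+T)^b$. For $\xi\in\mu_{p^\infty}$, let $M_\xi$ be its minimal polynomial over $\cO$. A point is \emph{special} if
$$(1+w,1+T)=(\gamma^{2s}\zeta,\gamma^s\zeta')\qquad\text{with } s\in\Z_p,\ \zeta,\zeta'\in\mu_{p^\infty}.$$
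Central points lie over special points, with $s=k/2-1$. We write $\phi$ for Euler's function.

\begin{prop}\label{prop:uniform}
Let $\Phi\in\cO[[w,T]]$ have non-zero reduction $\overline\Phi$ modulo $\varpi$, of order $\nu$ at the origin. There is a set of at most $\nu$ primitive pairs $(a,b)$ such that, at every special zero of $\Phi$, one of the $\zeta^{-a}\zeta'^{\,b}$ has order at most $e\nu p/(p-1)$.
\end{prop}

\begin{prop}\label{prop:rigid}
An irreducible $\Theta\in\cO[[w,T]]$ with infinitely many special zeros is a unit times
\begin{equation}\label{eq:tor}
M_\xi\bigl(\gamma^{-(b-2a)s}u_{a,b}\bigr)
\end{equation}
for some primitive pair $(a,b)$, some $s\in\Z_p$ and some $\xi\in\mu_{p^\infty}$.
\end{prop}

We first deduce the main theorem of this section. Call an irreducible component of $\mathrm{Spec}\,\I[[T]]/(L_{p,i})$ an \emph{exceptional curve} if it contains infinitely many vanishing critical points. These are the components referred to in Theorem \ref{thm:rigid}.

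\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Let $\Phi\neq0$ be the norm of $L_{p,i}$. It is divisible by $L_{p,i}$ in $\I[[T]]$. By (N1) and \eqref{eq:interp}, every vanishing critical point lies over a special zero of $\Phi$. So (1) follows from Proposition \ref{prop:uniform}.

Since $L_{p,i}=0$ has finitely many components, all but finitely many vanishing points lie on exceptional curves. Let $C$ be one, given by a height one prime $\fP$ of $\I[[T]]$. Then $\fP\cap\cO[[w,T]]=(\Theta)$ with $\Theta$ irreducible. As $\I$ is finite over $\Lambda$, the series $\Theta$ has infinitely many special zeros, and we may take it to be \eqref{eq:tor}.

The multiplicity of $\Theta$ in $\Phi$ is the length of $\I[[T]]/(L_{p,i})$ localized at $(\Theta)$. It is therefore at least the number of exceptional curves over $\Theta$. Since $\overline\Theta$ is non-zero and vanishes at the origin, there are at most $\nu$ exceptional curves. If $b=0$, then $w$ takes finitely many values on $C$, so $C$ involves finitely many members. This contradicts (N2), and (2) follows.

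Now $b\neq0$, so $\overline\Theta(0,T)\neq0$, and $\cO[[w,T]]/(\Theta)$ is finite and free over $\Lambda$. Hence $\fP\cap\Lambda=0$, so $\fP\cap\I=0$, and $\I\to\I[[T]]/\fP$ is finite and injective. Every member $P$ therefore extends to a point of $C$.

Choose a central point of $C$, of weight $k_0$. Since $\Theta$ vanishes there, $(b-2a)s=(b-2a)(k_0/2-1)$. Consider the equation
\begin{equation}\label{eq:line}
b\,(j-k_0/2)=a\,(k-k_0).
\end{equation}
Taking $p$-adic logarithms in $\Theta=0$ shows that the pair $(k,j)$ of every critical point on $C$ satisfies \eqref{eq:line}. Conversely, let integers $1\le j\le k-1$ satisfy \eqref{eq:line}, and let $P$ be any member of weight $k$. At a point of $C$ over $P$ we get $b\log(1+T)=b(j-1)\log\gamma$, so $1+T\in\gamma^{j-1}\mu_{p^\infty}$. Thus $C$ contains a critical point over $P$ with this value of $j$. Choosing $P\notin\cE$ and using (N1), we see that $j=k/2$.

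If $b=2a$, every pair $(k,k/2)$ satisfies \eqref{eq:line}. If $b\neq2a$, the only such pair is $(k_0,k_0/2)$. This proves (3). In the situation of (4), the pair $(k,j)=(k_0+b,k_0/2+a)$ satisfies \eqref{eq:line} and is not central. So it is not critical, which means that $k_0/2+a\le0$ or $k_0/2+b-a\le0$.
\end{proof}

\begin{cor}\label{cor:one}
Suppose that one member $P\notin\cE$ of even weight $k$ has no vanishing central point on a given branch. Then this branch has only finitely many vanishing points of weight $k$, and its vanishing points occupy only finitely many weights.
\end{cor}

\begin{proof}
By Theorem \ref{thm:rigid}(3) and the converse of \eqref{eq:interp}, no exceptional curve has slope $1/2$ or has $k_0=k$. Each of the others accounts for a single weight.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:uniform}]
If $\nu=0$, then $\Phi$ is a unit. Otherwise, factor $\overline\Phi=\prod h_l$ into irreducibles in $\overline\F_p[[w,T]]$, with $h_l$ of order $\nu_l$, so that $\sum\nu_l=\nu$. Put $I_l(g)=\dim\overline\F_p[[w,T]]/(h_l,g)$. This is the order of $g$ along a parametrization of the branch $h_l=0$. So it is a valuation, and its minimum on the ideal $(w,T)$ is $\nu_l$. For each $c$, the primitive pairs with $I_l(u_{a,b}-1)\geq c$ form a compact set. Hence $I_l(u_{a,b}-1)$ attains its supremum, possibly $\infty$, at some pair $(a_l,b_l)$. We show that these pairs work.

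Take a special zero at which $(\zeta,\zeta')$ has order $q$. We may assume $q>1$. Write $(\zeta,\zeta')=(\rho^{b},\rho^{a})$ with $\rho$ of order $q$ and $(a,b)$ primitive. The series
$$\Phi\bigl(\gamma^{2s}(1+Z)^{b}-1,\ \gamma^s(1+Z)^{a}-1\bigr)\in\cO[[Z]]$$
vanishes at $\rho-1$, which has valuation $1/\phi(q)$. So its reduction has order at least $\phi(q)/e$, since otherwise the first term with a unit coefficient would dominate. That order equals $\sum_lI_l(u_{a,b}-1)$. Consequently, for some $l$,
$$I_l(u_{a_l,b_l}-1)\ \geq\ I_l(u_{a,b}-1)\ \geq\ \nu_l\,\phi(q)/(e\nu).$$

Let $t=\ord_p(ab_l-a_lb)$. We have $\zeta^{-a_l}\zeta'^{\,b_l}=\rho^{ab_l-a_lb}$, so we may assume that $t$ is finite. The quotient of $\overline\F_p[[w,T]]$ by $(u_{a,b}-1,u_{a_l,b_l}-1)$ is the group algebra of a cyclic group of order $p^t$. This ideal therefore contains $(w,T)^{p^t}$. Applying $I_l$ gives $p^t\geq\phi(q)/(e\nu)$. Thus $\rho^{ab_l-a_lb}$ has order at most $e\nu q/\phi(q)=e\nu p/(p-1)$.
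\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rigid}]
Take distinct special zeros with parameters $(s_n,\zeta_n,\zeta'_n)$. Suppose first that infinitely many have the same pair $(\zeta,\zeta')$. Then $\Theta(\zeta(1+Z)^2-1,\zeta'(1+Z)-1)$ has infinitely many zeros, so it is zero. Thus $\Theta$ vanishes on $u_{1,2}=\zeta^{-1}\zeta'^{\,2}$.

Otherwise the order of $(\zeta_n,\zeta_n')$ tends to infinity. By Proposition \ref{prop:uniform} and compactness, we may assume that $\zeta_n^{-a}\zeta_n'^{\,b}=\xi$ is constant for some primitive $(a,b)$, and that $s_n\to s$. Complete $(a,b)$ to a basis of $\Z_p^2$ by a pair $(a',b')$. Then
$$X=u_{a',b'}-1,\qquad Y=\xi^{-1}\gamma^{-(b-2a)s}u_{a,b}-1$$
are coordinates over $\cO[\xi]$. Our zeros $(X_n,Y_n)$ satisfy $Y_n\to0$ and $\ord_pX_n\to0$. Hence $\Theta(X_n,0)\to0$. By Weierstrass preparation, a non-zero series in $X$ has bounded valuation at $X_n$ for large $n$. So $\Theta(X,0)=0$.

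In both cases $\Theta$ vanishes on a locus $u_{a,b}=\xi\gamma^{(b-2a)s}$. By Weierstrass division, the ideal of this locus in $\cO[[w,T]]$ is generated by \eqref{eq:tor}. The result follows because $\Theta$ is irreducible.
\end{proof}

\begin{remark}\label{rmk:small}
The bound in Proposition \ref{prop:uniform} is attained for $\cO=\Z_p$ and $\Phi=M_\xi(1+T)$ with $\xi\neq1$. Also, this section uses $p\geq5$ only to quote \eqref{eq:interp}. It applies unchanged for $p=2,3$ to any branch with that interpolation property, with $\gamma$ generating $1+4\Z_2$ when $p=2$.
\end{remark}

\section{Excluding toroidal factors}

\subsection{First method:\ all the twists of one member}

Corollary \ref{cor:one} asks for a member none of whose twists on a branch vanish. The following supplies it.

\begin{prop}\label{prop:chinta}
Let $f$ be a newform of even weight $k$ and level $Np^c$, with $c\geq0$, and let $0<\delta<1/8$. Then $L(f,\psi,k/2)\neq0$ for all but finitely many primitive characters $\psi$ whose conductor $Q$ is prime to $N$ and whose order is at least $Q^{1-\delta}$.
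\end{prop}

When $c=0$, the prime $p$ plays no role in this statement.

\begin{proof}[Proof of Theorem \ref{thm:generic}]
(1) Choose $\cE$ to avoid the member given by $f$. Its central points on the $i$-th branch correspond to the characters $\chi=\chi_{\zeta'}^{-1}\omega^{k/2-1-i}$. Suppose that $\omega^{k/2-1-i}$ has order at least $p^{1-\delta}$. Then each such $\chi$ has conductor $Q=p^n$ with $n\geq1$, and order at least $p^{n-\delta}\geq Q^{1-\delta}$. For $p$ large in terms of $f$ and $\delta$, Proposition \ref{prop:chinta} with $c=0$ shows that Corollary \ref{cor:one} applies. The number of remaining $i$ is at most $p^{1-\delta}$ times the number of divisors of $p-1$. Now take $\delta$ close to $1/8$.

(2) For each even $k\le k_1$ fix a member $P_k\notin\cE$ of weight $k$. Let $\eta\in\mathcal X$ have conductor $m$, and let $\chi$ have conductor $p^n$. Then $\eta\chi$ has conductor $Q=mp^n$ and order at least $Q^{9/10}/p$, which exceeds $Q^{8/9}$ once $m$ is large. By Proposition \ref{prop:chinta}, for large $m$ we have $L(f_{P_k},\eta\chi,k/2)\neq0$ for all $\chi$ and all these $k$. Corollary \ref{cor:one} then applies to every branch of $\ff\otimes\eta$. Odd weights are covered by (N1).

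It remains to find the density. There are $\asymp x^2$ primitive characters of conductor at most $x$ and prime to $Np$. Put $\eps=1/30$. By \cite{EPS}, the exponent of $(\Z/m\Z)^\times$ is at least $x^{1-\eps}$ for all but $o(x)$ integers $m\le x$. Let $p^t$ be the least power of $p$ above $x^\eps$. If $p^t$ divides this exponent, then $m$ is divisible by $p^t$ or by a prime congruent to $1$ modulo $p^t$. This happens for $O(x^{1-\eps}\log x)$ integers $m\le x$.

For every other $m$, the character group has a cyclic quotient of order $d\geq x^{1-2\eps}$ prime to $p$. The proportion of characters whose image has order below $x^{1-3\eps}=x^{9/10}$ is at most $x^{-\eps}$ times the number of divisors of $d$. This tends to $0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:chinta}]
If $c>0$, we can treat the characters with bounded conductor at $p$ by absorbing their $p$-part into $f$ and increasing $\delta$ slightly. So we may assume either that $Q$ is prime to the level, or that $\ord_pQ$ is large enough for (W2). Let $N'$ be the part of the level prime to $Q$.

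Fix an integer $m_0$, divisible by the level, such that $\Q(\mu_{m_0})$ contains the maximal abelian subfield of the Hecke field of $f$. Let $d$ be the order of $\psi$. Write $\E$ for the average over $t\in(\Z/dm_0\Z)^\times$ with $t\equiv1\pmod{m_0}$. By (N3), if $L(f,\psi,k/2)=0$, then $L(f,\psi^t,k/2)=0$ for all these $t$. The newform $f\otimes\psi^t$ has level $N'Q^2$ and normalized coefficients $\alpha(n)\psi^t(n)$. By (W1) and (W2), its root number is
$$W_t=W_*\,\psi^t(N')\,\tau(\psi^t)^2/Q,$$
where $\tau$ is the Gauss sum, and $W_*$ has absolute value $1$ and is independent of $t$.

Put $C(n)=\E\,\psi^t(n)$. The trace of a root of unity to $\Q(\mu_{m_0})$, taken from the extension it generates, is $0$ or a root of unity. So $|C(n)|\le\phi(m_0)/\phi(d')$ when $\psi(n)$ has order $d'$. There are $\phi(d')\phi(Q)/d$ such classes $n$ modulo $Q$. Summing over $d'\mid d$ gives
\begin{equation}\label{eq:L1}
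\sum_{n\bmod Q}|C(n)|\ll Q^{\delta+\eps}.
\end{equation}
We also have $\tau(\psi^t)^2=\sum_n\psi^t(n)\,\mathrm{Kl}(1,n;Q)$, where $\mathrm{Kl}$ is the Kloosterman sum. Weil's bound and \eqref{eq:L1} give, uniformly in $n$,
\begin{equation}\label{eq:kl}
\E\,W_t\psi^t(n)\ll Q^{-1/2+\delta+\eps}.
\end{equation}

Apply \eqref{eq:afe} with $X=Q^{3/2}$ and $Y\asymp Q^{1/2}$. Multiply it by the mollifier
$$M_t=\sum_{n\le Z}\beta(n)\psi^t(n)n^{-1/2},\qquad Z=Q^{1/4},$$
where $\beta$ is the Dirichlet inverse of $\alpha$. Both $\alpha(n)$ and $\beta(n)$ are $O(n^\eps)$ by Deligne's bound. By \eqref{eq:kl}, the dual sum contributes $\ll(YZ)^{1/2}Q^{-1/2+\delta+\eps}$ to the average.

In the first sum, the coefficient of $\psi^t(n)n^{-1/2}$ is $\sum_{uv=n,\,u\le Z}\beta(u)\alpha(v)V(v/X)$. For $n\le Z$ this is $\mathbf 1_{n=1}+O(Q^\eps Z/X)$. It is always $O(n^\eps)$, and the terms with $n>XZQ^\eps$ are negligible. Summing over each class modulo $Q$ and using \eqref{eq:L1}, the terms with $n>Z$ contribute $\ll Q^{\delta+\eps}(Z^{-1/2}+(XZ)^{1/2}/Q)$. Altogether,
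$$\E\,M_t\,L(f,\psi^t,k/2)=1+O(Q^{\delta-1/8+\eps}).$$
This is non-zero for large $Q$.
\end{proof}

\subsection{Second method:\ averaging along the torus}

With complex multiplication, the Galois conjugates of a member can be described explicitly, and we can average along the toroidal factor itself.

Let $K$ be an imaginary quadratic field with different $\fd$, in which $p=\fp\bar\fp$ splits. Embed $K$ in $\Q_p$ by $\fp$. Let $k\geq2$ be even, and let $\varphi$ be a unitary Hecke character with $\varphi((\alpha))=(\alpha/|\alpha|)^{k-1}$ for $\alpha$ congruent to $1$ modulo its conductor. The theta series of $\varphi\,\Nm^{(k-1)/2}$ is a newform of weight $k$ with central value $L(\varphi,1/2)$.

Let $\lambda:\mathbb A_K^\times/K^\times\to\Z_p$ be a continuous surjective homomorphism. It is unramified outside $p$, so it is defined on ideals prime to $p$. There are $A,B\in\Q_p$, not both zero, such that $\lambda(x,y)=-A\log x-B\log y$ on the units $\Z_p^\times\times\Z_p^\times$ at $p$. Thus
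$$\lambda((\alpha))=A\log\alpha+B\log\bar\alpha\qquad\text{for $\alpha$ prime to $p$.}$$

\begin{prop}\label{prop:line}
Suppose that $AB\neq0$. Then $L(\varphi\rho^\lambda,1/2)$ is an unforced zero for only finitely many $\rho\in\mu_{p^\infty}$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:CM}]
Let $\ff$ have complex multiplication by $K$. As $\ff$ is ordinary, $p$ splits in $K$. With a suitable labelling of the primes above $p$, its members come from Hecke characters of conductor dividing $N\fp^\infty$. If \eqref{G} fails, then some exceptional curve $C$ contains infinitely many unforced zeros. Let $(a,b)$ and $\xi$ be attached to $C$ as in \eqref{eq:tor}. By Theorem \ref{thm:rigid}(4), $a\neq0$ and $a\neq b$.

We claim that $C$ has only finitely many unforced zeros in each weight $k$. At a central point $x$ of weight $k$, the form $f_P\otimes\chi$ comes from a unitary character $\varphi_x$. Its restriction to the principal units $(1+p\Z_p)^2$ at $p$ is the inverse of $(\chi_{\zeta/\zeta'},\chi_{1/\zeta'})$. In particular, $x\mapsto\varphi_x$ has finite fibres. On $C$, the value of $\varphi_x$ at $g=(\gamma^{a},\gamma^{b-a})$ is $\zeta^{-a}\zeta'^{\,b}$, a conjugate of $\xi$.

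The ratios of the $\varphi_x$ are therefore finite order characters of the ray class group modulo $Np^\infty$ which kill a fixed power of $g$. The quotient of that group by the closed subgroup generated by this power has the form $\Delta\times\Z_p$, with $\Delta$ finite. Let $\lambda$ be the projection to $\Z_p$. Then the $\varphi_x$ lie in finitely many sets $\{\varphi\rho^\lambda:\rho\in\mu_{p^\infty}\}$. Since $\lambda(g)=0$, we have $Aa+B(b-a)=0$, and so $AB\neq0$. The claim follows from Proposition \ref{prop:line}.

Hence $C$ has slope $1/2$. By Theorem \ref{thm:rigid}(3) it has infinitely many vanishing points of weight two, and by the claim infinitely many of them are forced. By \eqref{eq:neb}, we get $\epsilon_N=1$, $2i\equiv r$ and $\xi=1$. So $C$ is a self-dual line, and its generic root number is $-1$. All but finitely many of its central points are then forced zeros, a contradiction.
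\end{proof}

We now set up the proof of Proposition \ref{prop:line}. Implied constants depend only on $K$, $\varphi$ and $\lambda$. Let $\fc$ be the prime-to-$p$ part of the conductor of $\varphi$, and set $\varphi(\fa)=0$ unless $\fa$ is prime to $\fc p$. Fix a power $q_0>1$ of $p$ which is divisible by the conductors of $\varphi_\fp$ and $\varphi_{\bar\fp}$. Take it so large that the field of values of $\varphi\,\Nm^{(k-1)/2}$ meets $\Q(\mu_{p^\infty})$ inside $\Q(\mu_{q_0})$.

Let $\rho$ have large order $q=p^n$. For $t\in1+q_0\Z_p$ put $\varphi_t=\varphi\rho^{t\lambda}$, and write $\E$ for the average over $t$. For $x\in\Z_p$,
\begin{equation}\label{eq:orth}
\E\,\rho^{tx}=\rho^x\ \text{ if } x\equiv0\pmod{q/q_0},\qquad \E\,\rho^{tx}=0\ \text{ otherwise.}
\end{equation}
The conductor of $\varphi_t$ is $\fc\,\fp^{n-\ord_pA}\,\bar\fp^{n-\ord_pB}$. Let $W_t$ be its root number. Then \eqref{eq:afe} reads
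\begin{equation}\label{eq:afe2}
L(\varphi_t,1/2)=S_t(X)+W_t\overline{S_t(Y)},\qquad S_t(X)=\sum_\fa\frac{\varphi(\fa)\rho^{t\lambda(\fa)}}{\sqrt{\Nm\fa}}V(\Nm\fa/X),
\end{equation}
where $XY$ is a fixed multiple of $q^2$. We need two lemmas, which are proved at the end of the section. Call an integral ideal \emph{primitive} if no rational integer greater than $1$ divides it.

\begin{lemma}\label{lem:count}
Let $c\in\Z_p$ and $x\geq1$. Consider the integral ideals $\fa$ prime to $p$ with $\Nm\fa\le x$ and $\lambda(\fa)\equiv c\pmod{q/q_0}$.
\begin{enumerate}
\item If $A+B\neq0$, there are $O(x^{1/3}+xq^{-2/3})$ of them.
\item If $A+B=0$, then $O(1+x/q)$ of them are primitive.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:root}
\begin{enumerate}
\item If $A+B\neq0$, then $\E\,W_t\rho^{tx}\ll q^{-1/2}$, uniformly in $x\in\Z_p$.
\item If $A+B=0$, then $\lambda$ vanishes on $\mathbb A_\Q^\times$, and $W_t=W_*\rho^{t\lambda(\fc\fd)}$, where $W_*$ has absolute value $1$ and depends on $\rho$ but not on $t$.
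\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:line}]
Suppose that an infinite sequence of $\rho$ gives unforced zeros. All limits below are taken along this sequence. By (N3), $L(\varphi_t,1/2)=0$ for every $t$. We fix $c\in\Z_p$, multiply \eqref{eq:afe2} by $\rho^{-tc}$, and average.

\emph{The case $A+B\neq0$.} Letting $q\to\infty$ in Lemma \ref{lem:count}(1) shows that $O(x^{1/3})$ ideals of norm at most $x$ have $\lambda(\fa)=c$. So the series
$$\Sigma(c)=\sum_{\lambda(\fa)=c}\varphi(\fa)\Nm\fa^{-1/2}$$
converges absolutely. Take $X=q^{7/6}$ and $Y\asymp q^{5/6}$. By Lemma \ref{lem:root}(1), the dual sum contributes $\ll q^{-1/2}Y^{1/2}\ll q^{-1/12}$. By \eqref{eq:orth} and Lemma \ref{lem:count}(1), applied in dyadic ranges, the terms of the first sum with $\Nm\fa>x_0$ contribute
$$\ll x_0^{-1/6}+X^{1/2}q^{-2/3}= x_0^{-1/6}+q^{-1/12}.$$
For $\Nm\fa\le x_0$ and $q$ large, the congruence $\lambda(\fa)\equiv c$ is an equality. Hence the average tends to $\Sigma(c)$, and so $\Sigma(c)=0$ for every $c$.

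Let $\mathfrak n$ be the product of the primes of norm at most $z$ which do not divide $\fc p$, and let $\mu$ be the M\"obius function. Then
$$0=\sum_{\fb\mid\mathfrak n}\frac{\mu(\fb)\varphi(\fb)}{\sqrt{\Nm\fb}}\,\Sigma(-\lambda(\fb))=\sum_{\lambda(\fa)=0,\ (\fa,\mathfrak n)=1}\frac{\varphi(\fa)}{\sqrt{\Nm\fa}}=1+O(z^{-1/6}).$$
This is false for large $z$.

\emph{The case $A+B=0$.} Take $X=Y\asymp q$. The function $\kappa(m)=\varphi((m))$ on positive integers is a Dirichlet character, and it is odd because $k-1$ is odd. Write $\fa=m\fa_0$ with $\fa_0$ primitive, so that $\lambda(\fa)=\lambda(\fa_0)$. By Abel summation, $\sum_m\kappa(m)m^{-1}V(m^2\Nm\fa_0/X)$ is $O(V(\Nm\fa_0/X))$, and it tends to $L(1,\kappa)\neq0$ for fixed $\fa_0$. By Lemma \ref{lem:count}(2), the terms with $\Nm\fa_0>x_0$ contribute $\ll x_0^{-1/2}+q^{-1/2}$ to the average. Therefore
$$\E\,\rho^{-tc}S_t(X)\longrightarrow\Sigma(c):=L(1,\kappa)\sum_{\substack{\fa_0\text{ primitive}\\ \lambda(\fa_0)=c}}\varphi(\fa_0)\Nm\fa_0^{-1/2}.$$
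Pass to a subsequence along which $W_*\to W_\infty$. By Lemma \ref{lem:root}(2),
\begin{equation}\label{eq:limit}
\Sigma(c)+W_\infty\overline{\Sigma(\lambda(\fc\fd)-c)}=0\qquad\text{for all } c\in\Z_p.
\end{equation}

Call an integral ideal $\fb$ \emph{reduced} if it is prime to $p\bar\fb$. Since $\lambda$ kills rational integers and ramified primes, every ideal prime to $p$ has the same value of $\lambda$ as some reduced ideal. That reduced ideal is unique. Indeed, suppose that $\lambda(\fb)=\lambda(\fb')$, and let $\alpha$ generate a power of $\fb/\fb'$. Then $\log(\alpha/\bar\alpha)=0$, so $\alpha/\bar\alpha$ is a root of unity. This gives $\fb\bar\fb'=\bar\fb\fb'$, and so $\fb=\fb'$. It follows that, for reduced $\fb$,
$$\Sigma(\lambda(\fb))=\Sigma(0)\frac{\varphi(\fb)}{\sqrt{\Nm\fb}},\qquad \Sigma(0)=L(1,\kappa)\prod_{\fl\mid\fd}\Bigl(1+\frac{\varphi(\fl)}{\sqrt{\Nm\fl}}\Bigr)\neq0.$$

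Take $c=0$ in \eqref{eq:limit} and compare absolute values. This gives $\lambda(\fc\fd)=0$ and $\Sigma(0)=-W_\infty\overline{\Sigma(0)}$. Next take $c=\lambda(\fl)$, where $\ell=\fl\bar\fl$ is a split prime not dividing $p\,\Nm\fc$. This gives $\varphi(\fl)=\overline{\varphi(\bar\fl)}$, that is, $\kappa(\ell)=1$. Being odd, $\kappa$ is then induced by the quadratic character of $K$.

So every $\varphi_t$ gives a newform with trivial nebentype. Its coefficients are real, and $W_t=W_*=\pm1$. Hence $\Sigma(0)$ is real and $W_\infty=-1$. Thus $W_1=-1$ from some point on in our subsequence, and these zeros are forced. This is a contradiction.
\end{proof}

Finally, we prove the two lemmas. The first part of Lemma \ref{lem:count} is a $p$-adic form of Jarn\'{\i}k's bound \cite{Ja} for lattice points on a convex curve.

\begin{proof}[Proof of Lemma \ref{lem:count}]
Work in one ideal class, and write $\fa\mathfrak r=(\alpha)$ for a fixed integral ideal $\mathfrak r$ prime to $p$. Rescale $(A,B)$ to be primitive, and put $g(\alpha)=A\log\alpha+B\log\bar\alpha$. We must count the $\alpha\in\cO_K$ prime to $p$, with $|\alpha|\ll x^{1/2}$, for which $g(\alpha)$ lies in a given class modulo a power $q_1\asymp q$ of $p$. We call these the solutions.

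(2) Here the congruence confines $\alpha/\bar\alpha\in\Z_p^\times$ to $O(1)$ classes modulo $q_1$. Each class confines $\alpha$ to a sublattice of $\cO_K$ of index $q_1$. Distinct primitive ideals give non-proportional $\alpha$. Two non-proportional vectors of length $O(x^{1/2})$ in such a lattice make an angle $\gg q/x$. So there are $O(1+x/q)$ of them.

(1) By covering the disc with squares, it suffices to show that a square of side $H$, with $1\le H\le q^{1/2}$, contains $O(H^{2/3})$ solutions. Let $R$ be the least power of $p$ exceeding $C_0H^{2/3}$, where $C_0$ is a large constant. For large $q$ we have $R^2\mid q_1$. The homomorphism $g:(\cO_K/R)^\times\to\Z/R\Z$ has image of order $R/p$, so the solutions occupy $O(R)$ classes modulo $R$. We show that each class contains $O(1)$ solutions in the square.

Fix one solution $\alpha$ in the class, and write the others as $\alpha+h$ with $h\in R\cO_K$ and $|h|\le2H$. Expanding the logarithm gives $Ah/\alpha+B\bar h/\bar\alpha\equiv0\pmod{R^2}$. So $h$ lies in a sublattice of $\cO_K$ of index $R^3>C_0^3H^2$. For $C_0$ large, all these $h$ are therefore collinear. Write $h=zh_0$, where $h_0$ is a primitive vector of $\cO_K$, $z\in R\Z$ and $|z|\le2H$. Then
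$$G(z):=g(\alpha+zh_0)-g(\alpha)=\sum_{l\geq1}(-1)^{l-1}c_l\frac{z^l}{l}\equiv0\pmod{q_1},\qquad c_l=Au^l+Bv^l,$$
where $(u,v)=(h_0/\alpha,\bar h_0/\bar\alpha)$ is a primitive pair.

Since $AB(A+B)\neq0$, the forms $c_1$ and $c_2$ have no common zero among primitive pairs. By compactness, $\max(|c_1|_p,|c_2|_p)\gg1$. For distinct $z_1,z_2,z_3\in R\Z$, the divided differences of $G$ satisfy
$$G[z_1,z_2]\equiv c_1,\qquad G[z_1,z_2,z_3]\equiv-c_2/2\pmod R.$$
For $C_0$ large, one of them therefore has $p$-adic absolute value $\gg1$.

Now suppose that the $z_l$ come from solutions, and let $\delta$ be the least $p$-adic distance between two of them. Then the divided differences have absolute values at most $(q_1\delta)^{-1}$ and $(q_1\delta^2)^{-1}$. Hence $\delta\ll q^{-1/2}$. So the solutions $z$ lie in at most two classes modulo a power of $p$ of size $\gg q^{1/2}$. As $|z|\le2q^{1/2}$, there are $O(1)$ of them.
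\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:root}]
For $v\mid p$, let $y_v$ be the element attached by (W2) to the component of $\rho^\lambda$ at $v$. As $q$ is large, $ty_v$ serves for the components of both $\rho^{t\lambda}$ and $\varphi_t$.

(1) Let $n'=\lceil n/2\rceil+1$ and $u\in p^{n'}\Z_p$. Since $\ord_pA,\ord_pB\geq-1$, we may apply (W2) at each $v\mid p$ to the twist of $\varphi_t$ by $\rho^{u\lambda}$. Together with (W1), this gives $W_{t+u}=W_t\,\rho^{u\vartheta(t)}$, where
$$\vartheta(t)=\lambda(\fc\fd)-\lambda(ty_\fp,ty_{\bar\fp})=\vartheta(1)+(A+B)\log t.$$
Average first over $u$. We find that $|\E\,W_t\rho^{tx}|$ is at most the proportion of $t$ with $x+\vartheta(t)\equiv0\pmod{p^{n-n'}}$. Since $A+B\neq0$, this proportion is $O(q^{-1/2})$.

(2) The restriction of $\lambda$ to $\mathbb A_\Q^\times/\Q^\times$ is unramified everywhere, so it is zero. The components of $\rho^{t\lambda}$ at $\fp$ and $\bar\fp$ are thus even characters inverse to each other. By (W2) and (W3), the product of the two local root numbers of $\varphi_t$ at $p$ is $\varphi_\fp(ty_\fp)^{-1}\varphi_{\bar\fp}(ty_{\bar\fp})^{-1}$. By the choice of $q_0$, this does not depend on $t$. By (W1), the other places contribute a constant times $\rho^{t\lambda(\fc\fd)}$.
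\end{proof}

\section{The remaining cases}\label{sec:remains}

For a family without complex multiplication, Theorem \ref{thm:rigid} leaves three ways in which \eqref{G} could fail. A branch could vanish along:
\begin{enumerate}
\item a self-dual line of generic root number $+1$;
\item a line of slope $1/2$ which is not self-dual;
\item a curve of slope outside $\Q\cap[0,1]$ whose critical points have a single weight $k_0$.
\end{enumerate}
For the branches and twists covered by Theorem \ref{thm:generic}, the first two are excluded. The third is excluded when $k_0=k$ in part (1) of that theorem, and when $k_0\le k_1$ in part (2). At most $\nu$ weights $k_0$ can occur on a branch, but we have no upper bound for their size. This is what separates Theorem \ref{thm:generic} from the full statement \eqref{G} for those branches and twists.

\end{document}
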